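\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Ulong}{\ensuremath{U_q(\mathfrak{sl}_2)}}
\newcommand{\U}{\mathbf{U}_q}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_{q^2}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\tv}{\mathfrak{T}(\mathbf{d})}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{Span}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theorem}{Theorem}[subsection]

\begin{document}
\title[Savage's realization of the canonical basis]{A Short Proof of
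Savage's Realization of the Canonical Basis for \Ulong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savage realized a tensor product of simple \Ulong-modules as a space of
functions on the tensor product variety, and proved that, up to scalars,
the elements of Lusztig's canonical basis are the functions in this space
supported on a single irreducible component. We give a short proof of
this theorem. It starts from Lusztig's definition of the basis and from
the closure order on Schubert cells in a Grassmannian, and does not use
the dual canonical basis or its graphical description. The same geometry
gives Savage's realizations of the elementary basis and of the basis
adapted to the decomposition into simple modules.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our aim is to simplify the proof of the main theorem of \cite{savage}.
Malkin \cite{malkin} and Nakajima \cite{nakajima} attached to a tensor
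product of simple modules a variety whose irreducible components form the
crystal of that product. For $\mathfrak{sl}_2$ this variety $\tv$
consists of triples $(\bD,W,t)$: a flag, a subspace and an endomorphism
of square zero. Savage constructed a space $\T_c(\bd)$ of functions on
$\tv$ isomorphic to the tensor product itself. He showed that each
component supports, up to a scalar, exactly one non-zero function in
$\T_c(\bd)$, that this function is a non-zero constant on the dense
points of the component, and that it corresponds to an element of the
canonical basis \cite[Theorem 2.6.1]{savage}. We prove this statement in
full as Theorem~\ref{thm:main}.

The original proof is, to our knowledge, the only one in the literature;
later realizations of the canonical basis such as
\cite{zheng,li,fang-lan} work with perverse sheaves. That proof obtains
both the formula for the functions and their uniqueness by pairing with
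the dual canonical basis, as computed by Frenkel and Khovanov \cite{fk}.
It finds the dense points by a study of ranks of block submatrices, and
it bounds the supports by degenerating $W$ and $t$ together.

The main simplification is that $t$ need not be degenerated. With $\bD$
and $t$ fixed, $W$ ranges over the Grassmannians of $\ker t/\im t$, and
there the support condition is just the triangularity of the canonical
basis. The rest comes from one operation, the deletion of an adjacent
pair $10$ from a word in $0$ and $1$. In algebra this is the effect of a
cap modulo $q^{-1}$, and it gives the formula for the functions. In
geometry it is one step of Gaussian elimination, and it gives a point on
each component that lies on no other. Uniqueness follows by evaluating
at these points.

Several ingredients have earlier sources, although we prove them here.
The definitions are Savage's, as are the point count in
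Proposition~\ref{prop:module} and the identification of the components
by their dimension. Lemma~\ref{lem:caps} is his Lemma 2.6.1. We prove it
by the standard method of Lusztig's based modules
\cite[Chapter 27]{lusztig} (see also \cite{bao-wang}); Frenkel, Khovanov
and Kirillov remark that the dual rule for tensor powers of the
two-dimensional module can be checked from the definitions
\cite[after Theorem 3.1]{fkk}. The dense orbit of Lemma~\ref{lem:pivot}
is known; see \cite{melnikov}, \cite[\S2]{braden} and
\cite[\S2.3]{zinn-justin}. Singh \cite{singh} has found equations for the
components, which we do not need. The projection
$(\bD,W,t)\mapsto(\bD,t)$ appears in \cite{malkin} and in
\cite[\S3.4]{savage}, where it describes multiplicities.

Section~\ref{sec:algebra} contains the algebra, and
Section~\ref{sec:geometry} the geometry and the main theorem.
Section~\ref{sec:adapted}, which is not needed for that theorem, treats
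the basis adapted to the decomposition into simple modules. We do not
revisit the geometric description of intertwiners or the conjectures in
\cite{savage}.

We keep the conventions of \cite{savage} about fields. A primed symbol
denotes a variety over $\overline{\mathbb F}_{q^2}$ with its Zariski
topology, and the unprimed symbol its set of $\Fq$-points. Functions take
values in $\C(q)$, and point counts, which will be explicit polynomials
in $q^2$, are read in $\C(q)$. The support of a function is the set where
it is non-zero. For $\ba=(a_1,\dots,a_k)\in\Z^k$ we put
$|\ba|=\sum_i a_i$ and $a_{<j}=\sum_{i<j}a_i$, and similarly for
$a_{\le j}$, $a_{>j}$, $a_{\ge j}$. We write $\ba\succeq\bw$ if
$|\ba|=|\bw|$ and $a_{\le j}\ge w_{\le j}$ for all $j$. Finally,
$P(\ba)=\{\bw\in\Z^k \mid 0\le w_i\le a_i \text{ for all } i\}$, and
$\bd\in(\Z_{\ge0})^k$ is fixed, with $d=|\bd|$.

\section{Tensor Products and Their Canonical Bases}
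\label{sec:algebra}

\subsection{The Canonical Basis}

The algebra $\U=\Ulong$ over $\C(q)$ acts on tensor products through
\[
\Delta E=E\otimes1+K\otimes E,\qquad
\Delta F=F\otimes K^{-1}+1\otimes F,\qquad \Delta K=K\otimes K.
\]
Let $[j]=(q^j-q^{-j})/(q-q^{-1})$, and let $E^{(j)}$, $F^{(j)}$ be the
divided powers. The simple module $V_n$ has a basis $e_0,\dots,e_n$ with
\[
Ke_j=q^{n-2j}e_j,\qquad Ee_j=[n-j+1]e_{j-1},\qquad Fe_j=[j+1]e_{j+1},
\]
where $e_{-1}=e_{n+1}=0$. The module
$V_\bd=V_{d_1}\otimes\dots\otimes V_{d_k}$ has the \emph{elementary
basis} $e_\bw=e_{w_1}\otimes\dots\otimes e_{w_k}$, $\bw\in P(\bd)$. In
any such product, $L$ denotes the $\Z[q^{-1}]$-span of this basis.

We recall Lusztig's definition \cite[4.1.4, 24.2.1, 27.3]{lusztig}. Each
$V_\bd$ has an involution $\Psi$, antilinear for $q\mapsto q^{-1}$ and
commuting with $E$ and $F$. On $V_n$ it fixes the $e_j$. For any way of
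cutting a tensor product in two,
\begin{equation}\label{eq:psi}
\Psi(v\otimes v')=\Theta(\Psi v\otimes\Psi v'),\qquad
\Theta=1+\sum_{j\ge1}\theta_j\,F^{(j)}\otimes E^{(j)},
\end{equation}
with fixed $\theta_j\in\Z[q,q^{-1}]$ whose values will not matter. The
\emph{canonical basis} element $b_\bw=b^\bd_\bw$ is the unique
$\Psi$-fixed element of $e_\bw+q^{-1}L$. By uniqueness, $0$ is the only
$\Psi$-fixed element of $q^{-1}L$. By \eqref{eq:psi}, $\Psi$ is
unitriangular for $\succeq$, and the construction gives
\begin{equation}\label{eq:triangular}
b_\bw\in e_\bw+\sum_{\ba\succ\bw}q^{-1}\Z[q^{-1}]\,e_\ba .
\end{equation}

\subsection{Crossingless Matches and Their Intertwiners}

Divide the vertices $1,\dots,d$ into consecutive boxes of sizes
$d_1,\dots,d_k$. A \emph{match} (a lower crossingless match in
\cite{savage}) is a set $S$ of disjoint, non-crossing arcs $(i,j)$,
$i<j$, each joining two different boxes, with no unmatched vertex between
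the ends of an arc. Let $r^S_i$ be the number of left ends in box $i$,
and $d_i-n^S_i$ the number of right ends. Then $\bm^S=\bn^S-\br^S$ counts
the unmatched vertices. The vector $\bn^S$ determines $S$: the right ends
come first in each box and, going from left to right, each is joined to
the nearest free vertex on its left.

For a word $x$ in $0$ and $1$, let $M(x)$ be its bracket matching,
obtained by repeatedly joining and deleting two adjacent letters $10$.
For $\bw\in P(\bd)$ put
\[
\hat\bw=0^{d_1-w_1}1^{w_1}\cdots0^{d_k-w_k}1^{w_k}.
\]
Then $M(\hat\bw)$ is a match, written $M(\bd,\bw)$ in \cite{savage}. A
match $S$ is contained in $M(\hat\bw)$ if and only if $\hat\bw$ has a $1$
at every left end of $S$ and a $0$ at every right end, since in that case
the arcs of $S$ can be deleted first. Deleting them leaves the word of
$\bw-\br^S\in P(\bm^S)$.

The bases of $V_1^{\otimes n}$ are indexed by words. Let $\ell(x)$ be the
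number of pairs $i<j$ with $x_i=1$ and $x_j=0$. The usual inclusion
$\iota_n:V_n\to V_1^{\otimes n}$ is
\begin{equation}\label{eq:iota}
\iota_n(e_j)=F^{(j)}e_{0\cdots0}=\sum_{|x|=j}q^{-\ell(x)}e_x ,
\end{equation}
and $\pi_n$ denotes its unique $\U$-linear left inverse. The \emph{cap}
$\varepsilon:V_1\otimes V_1\to V_0=\C(q)$ is the quotient by
$\iota_2(V_2)$:
\begin{equation}\label{eq:cap}
\varepsilon(e_{10})=1,\qquad \varepsilon(e_{01})=-q^{-1},\qquad
\varepsilon(e_{00})=\varepsilon(e_{11})=0 .
\end{equation}
The intertwiner of a match $S$ is
\[
\gamma_S=\pi_{\bm^S}\circ\varepsilon_S\circ\iota_\bd:V_\bd\to V_{\bm^S},
\]
where $\iota_\bd=\bigotimes_i\iota_{d_i}$,
$\pi_\bm=\bigotimes_i\pi_{m_i}$, and $\varepsilon_S$ applies a cap at
each arc of $S$, innermost first. This is the map
$\gamma_{\br^S,\bn^S}$ of \cite[\S2.4]{savage}. (Inclusions, caps and
projections are unique up to scalars. Another normalization would rescale
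the $\gamma_S$ by non-zero constants, which does not affect the proof of
Theorem~\ref{thm:main}.)

\begin{lemma}\label{lem:caps}
If $S\subset M(\hat\bw)$, then
$\gamma_S(b^\bd_\bw)=b^{\bm^S}_{\bw-\br^S}$. Otherwise
$\gamma_S(b^\bd_\bw)=0$.
\end{lemma}

\begin{proof}
Call a module map \emph{compatible} if it commutes with $\Psi$ and sends
$L$ into $L$. By \eqref{eq:psi}, tensor products of compatible maps are
compatible. If a compatible map sends $e_\bw$ to $e_{\bw'}$ or to $0$
modulo $q^{-1}L$, then by uniqueness it sends $b_\bw$ to $b_{\bw'}$ or to
$0$ respectively.

The map $\iota_n$ is compatible, because $\Psi$ fixes $e_{0\cdots0}$ and
commutes with $F^{(j)}$. So is $\varepsilon$, which sends the
$\Psi$-fixed basis $\iota_2(e_0),\iota_2(e_1),\iota_2(e_2),e_{10}$ to
$0,0,0,1$. Now read \eqref{eq:iota} and \eqref{eq:cap} modulo $q^{-1}$.
We find that $\iota_\bd(b_\bw)=b_{\hat\bw}$, and that a cap applied to
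$b_x$ at two adjacent positions deletes those letters of $x$ if they are
$10$, and gives zero otherwise. Hence $\varepsilon_S\iota_\bd(b_\bw)=0$
unless $S\subset M(\hat\bw)$. In that case it is the canonical basis
element indexed by the word of $\bw-\br^S$, which is
$\iota_{\bm^S}(b_{\bw-\br^S})$. Apply $\pi_{\bm^S}$.
\end{proof}

\section{Geometric Realization of the Canonical Basis}
\label{sec:geometry}

\subsection{The Variety $\tv$ and its Basic Functions}

Let $D$ have basis $z_1,\dots,z_d$, and let $Fl'$ be the variety of flags
$\bD=(0=D_0\subset\dots\subset D_k=D)$ with $\dim D_i/D_{i-1}=d_i$. The
\emph{tensor product variety} is
\[
\tv'=\{(\bD,W,t)\mid \bD\in Fl',\ t(D_i)\subset D_{i-1},\
\im t\subset W\subset\ker t\},
\]
where $W$ is a subspace and $t$ an endomorphism of $D$. The group $GL(D)$
acts on it. The \emph{type} $\alpha(W,\bD)\in\Z^k$ of a subspace has
entries $\dim(W\cap D_i)/(W\cap D_{i-1})$. Put
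\begin{align*}
Z'_\bw&=\{(\bD,W,t)\in\tv'\mid\alpha(W,\bD)=\bw\},\\
A'_{\bw,\br,\bn}&=\{(\bD,W,t)\in Z'_\bw\mid
\alpha(\im t,\bD)=\br,\ \alpha(\ker t,\bD)=\bn\}.
\end{align*}
We consider only pairs $(\br,\bn)$ that occur on $\tv$. Each
$(\br^S,\bn^S)$ occurs: take the coordinate flag and the map $t_S$ that
sends $z_j$ to $z_i$ for $(i,j)\in S$ and kills the other basis vectors.

Let $\T(\bd)$ be the span of the \emph{basic functions}
\[
f_{\bw,\br,\bn}=k_{\bw,\br,\bn}\mathbf 1_{A_{\bw,\br,\bn}},\qquad
k_{\bw,\br,\bn}=q^{\sum_{i<j}(r_iw_j+w_in_j-w_iw_j)} .
\]
The generators of $\U$ act by $Kf=q^{d-2\dim W}f$ and
\begin{align*}
(Ef)(\bD,W,t)&=q^{1-\dim(\ker t/W)}\sum_{W_+}f(\bD,W_+,t),\\
(Ff)(\bD,W,t)&=q^{1-\dim(W/\im t)}\sum_{W_-}f(\bD,W_-,t),
\end{align*}
where $\im t\subset W_-\subset W\subset W_+\subset\ker t$ and
$\dim W_\pm=\dim W\pm1$.

\subsection{The Grassmannians of $\ker t/\im t$}

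Fix $(\bD,t)$, with $\im t$ of type $\br$ and $\ker t$ of type $\bn$. The
images of the spaces $\ker t\cap D_i$ form a flag $\bH$ in
$H=\ker t/\im t$, with steps $\bm=\bn-\br$. The fiber of $\tv'$ over
$(\bD,t)$ is the variety of all subspaces $X=W/\im t$ of $H$. Since
$X\cap H_i\cong(W\cap D_i)/(\im t\cap D_i)$, the set
$A'_{\br+\bu,\br,\bn}$ meets this fiber in
\[
\Omega'_\bu=\{X\subset H\mid\alpha(X,\bH)=\bu\}.
\]

We use the following textbook facts about Schubert varieties (see, for
example, \cite[Chapter 5]{lb}). The set $\Omega'_\bu$ is non-empty
exactly when $\bu\in P(\bm)$. It is then a single orbit of the stabilizer
of $\bH$, its codimension in its Grassmannian is
\[
\ell_\bm(\bu)=\sum_{i<j}u_i(m_j-u_j),
\]
and it is dense in the Schubert variety
$\bigcup_{\ba\succeq\bu}\Omega'_\ba$ defined by the conditions
$\dim X\cap H_j\ge u_{\le j}$.

\begin{lemma}\label{lem:closure}
If $\bw-\br\in P(\bn-\br)$ and $\ba\succeq\bw$, then
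$A'_{\ba,\br,\bn}\subset\overline{Z'_\bw}$.
\end{lemma}

\begin{proof}
In each fiber,
$\Omega'_{\ba-\br}\subset\overline{\Omega'_{\bw-\br}}$ and
$\Omega'_{\bw-\br}\subset Z'_\bw$.
\end{proof}

\begin{prop}\label{prop:module}
The operators above make $\T(\bd)$ a $\U$-module, and
$f_{\br+\bu,\br,\bn}\mapsto e_\bu$ defines an isomorphism of modules
\[
\eta_{\br,\bn}:\Span\{f_{\bw,\br,\bn}\}_\bw\to V_{\bn-\br}.
\]
\end{prop}

\begin{proof}
The operators move only $W$, so we may work in one fiber. There
$f_{\br+\bu,\br,\bn}$ is $f_\bu=q^{\ell_\bm(\bu)}\mathbf 1_{\Omega_\bu}$
times the constant $q^{\sum_{i<j}r_in_j}$, and $K$ multiplies it by
$q^{|\bm|-2|\bu|}$. Let $X\in\Omega_\bu$ and $\bv=\bm-\bu$, and let
$\delta^j$ be the $j$th unit vector.

A subspace $X_+\supset X$ of one more dimension has type $\bu+\delta^j$,
where $j$ is least with $X_+\subset X+H_j$. A hyperplane $X_-\subset X$
has type $\bu-\delta^j$, where $j$ is least with
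$X\cap H_j\not\subset X_-$. For a given $j$, their numbers are
\[
\frac{q^{2v_{\le j}}-q^{2v_{<j}}}{q^2-1}
=q^{|\bv|-1+v_{<j}-v_{>j}}[v_j],\qquad
\frac{q^{2u_{\ge j}}-q^{2u_{>j}}}{q^2-1}
=q^{|\bu|-1+u_{>j}-u_{<j}}[u_j].
\]
Also $\ell_\bm(\bu\pm\delta^j)-\ell_\bm(\bu)=\pm(v_{>j}-u_{<j})$. So the
coefficients of $f_\bu$ in $Ef_{\bu+\delta^j}$ and $Ff_{\bu-\delta^j}$
are $q^{v_{<j}-u_{<j}}[v_j]$ and $q^{u_{>j}-v_{>j}}[u_j]$. These are the
coefficients of $e_\bu$ in $Ee_{\bu+\delta^j}$ and $Fe_{\bu-\delta^j}$.
\end{proof}

In particular, the functions $f_{\bw,\mathbf 0,\bd}$ on the locus $t=0$
realize the elementary basis of $V_\bd$.

\subsection{A Point on Each Irreducible Component}

For a word $x$, let $N_x$ be the space of matrices $t$ over
$\overline{\mathbb F}_{q^2}$ with $t_{ij}=0$ unless $i<j$, $x_i=1$ and
$x_j=0$. Let $B_x$ be the group of invertible upper triangular matrices
$g$ with $g_{ij}=0$ unless $x_i=x_j$. It acts on $N_x$ by conjugation.
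This action lets us rescale rows, add a multiple of a row labeled $1$ to
an earlier such row, and add a multiple of a column labeled $0$ to a
later such column.

\begin{lemma}\label{lem:pivot}
The $B_x$-orbit of $t_{M(x)}$ is dense in $N_x$.
\end{lemma}

\begin{proof}
If $x$ has no adjacent letters $10$, then $N_x=0$. Otherwise let
$x_ix_{i+1}=10$, and let $y$ be the word on the remaining positions, so
that $N_y\subset N_x$ and $B_y\subset B_x$. We have
$t_{M(x)}=\tau+t_{M(y)}$, where $\tau$ is the matrix unit at $(i,i+1)$.
By induction on the length, the orbit closure contains $\tau+N_y$. Any
$t\in N_x$ with $t_{i,i+1}\ne0$ is conjugate to an element of $\tau+N_y$:
scale this entry to $1$, and use it to clear the entries above it and to
its right. Such $t$ are dense in $N_x$.
\end{proof}

For $\bw\in P(\bd)$ and $M=M(\hat\bw)$, put $A_\bw=A_{\bw,\br^M,\bn^M}$.
This is the set of \emph{dense points} of \cite{savage}. It contains the
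point $p_\bw=(\bD,W,t_M)$, where $\bD$ is the coordinate flag and $W$ is
spanned by the $z_i$ with $\hat\bw_i=1$.

\begin{prop}\label{prop:components}
The $\overline{Z'_\bw}$, $\bw\in P(\bd)$, are the distinct irreducible
components of $\tv'$. The $GL(D)$-orbit of $p_\bw$ is dense in
$\overline{Z'_\bw}$, and $p_\bw$ lies on no other component.
\end{prop}

\begin{proof}
The pairs $(\bD,W)$ with $\alpha(W,\bD)=\bw$ form one $GL(D)$-orbit, of
codimension $\ell_\bd(\bw)$ in the product of $Fl'$ and a Grassmannian.
The fiber of $Z'_\bw$ over the pair underlying $p_\bw$ is $N_{\hat\bw}$,
which has dimension $\ell_\bd(\bw)$, and $B_{\hat\bw}$ fixes that pair.
By Lemma~\ref{lem:pivot} the orbit of $p_\bw$ is dense in $Z'_\bw$. Thus
$Z'_\bw$ is irreducible and
\begin{equation}\label{eq:dim}
\dim Z'_\bw=\dim Fl'+|\bw|(d-|\bw|).
\end{equation}
The $Z'_\bw$ with $|\bw|=j$ therefore partition the open and closed set
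$\dim W=j$ into locally closed irreducible pieces of equal dimension, so
their closures are its distinct components. These are $GL(D)$-stable, so
one that contains $p_\bw$ contains $Z'_\bw$.
\end{proof}

We write $\overline{Z_\bw}$ for the set of $\Fq$-points of
$\overline{Z'_\bw}$.

\subsection{The Space $\T_c(\bd)$ and the Main Theorem}

Savage's space and functions \cite[\S\S2.4, 2.6]{savage} are
$\T_c(\bd)=\Gamma(V_\bd)$ and $g_\bw=\Gamma(b_\bw)$, where $\Gamma$ is
the module map
\[
\Gamma=\sum_S\eta_{\br^S,\bn^S}^{-1}\circ\gamma_S:V_\bd\to\T(\bd)
\]
and the sum is over all matches.

\begin{theorem}[Savage]\label{thm:main}
Let $\bw\in P(\bd)$. A function $g\in\T_c(\bd)$ is a non-zero multiple of
$g_\bw$ if and only if
\begin{enumerate}
\item $g$ is a non-zero constant on the set $A_\bw$ of dense points of
$\overline{Z_\bw}$, and
\item $g$ vanishes outside $\overline{Z_\bw}$.
\end{enumerate}
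The $g_\bw$ form a basis of $\T_c(\bd)$, and $b_\bw\mapsto g_\bw$ defines
an isomorphism of $\U$-modules
$V_{d_1}\otimes\dots\otimes V_{d_k}\cong\T_c(\bd)$.
\end{theorem}

\begin{proof}
Let $M=M(\hat\bw)$. By Lemma~\ref{lem:caps} and \eqref{eq:triangular},
\[
g_\bw=\sum_{S\subset M}\Bigl(f_{\bw,\br^S,\bn^S}
+\sum_{\ba\succ\bw}c_{S,\ba}\,f_{\ba,\br^S,\bn^S}\Bigr)
\]
for some scalars $c_{S,\ba}$, the outer sum being over the matches
contained in $M$. For each of them $\bw-\br^S\in P(\bm^S)$, so $g_\bw$
satisfies (2) by Lemma~\ref{lem:closure}. Since $\bn^S$ determines $S$,
the only term that is non-zero on $A_\bw$ is $f_{\bw,\br^M,\bn^M}$. So
$g_\bw$ satisfies (1).

By (1), (2) and Proposition~\ref{prop:components}, $g_\bw(p_\bu)\ne0$ if
and only if $\bu=\bw$. Hence the $g_\bw$ are linearly independent, and
$\Gamma$ is an isomorphism onto $\T_c(\bd)$. Finally, if
$g=\sum_\bu c_\bu g_\bu$ satisfies (2), then for $\bu\ne\bw$ we have
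$0=g(p_\bu)=c_\bu g_\bu(p_\bu)$. Thus $g=c_\bw g_\bw$, and (1) forces
$c_\bw\ne0$.
\end{proof}

An arbitrary dense point could not replace $p_\bu$ in this argument. The
sets $A_{\bw,\br,\bn}$ are called orbits in \cite[\S2.2]{savage}, but
they can be unions of several, and a dense point of one component can lie
on another. For $\bd=(1,1,1,1)$, take the coordinate flag,
$W=\langle z_1,z_2\rangle$, $tz_3=z_1$ and $tz_4=z_2$. This point is in
$A_{(1,1,0,0)}$, and replacing $D_2$ by $\langle z_1,z_2+sz_3\rangle$
exhibits it as a limit of points of $Z'_{(1,0,1,0)}$.

\section{Geometric Realization of the Adapted Basis}
\label{sec:adapted}

\subsection{The Space $\T_s(\bd)$}

Let $\T_s(\bd)\subset\T(\bd)$ consist of the functions that depend only
on $\alpha(\ker t,\bD)$ and $\dim W$. Let $Y_\bw$ be the level set of
these two invariants that contains $p_\bw$. The following combines
Theorems 3.3.1 and 3.3.2 of \cite{savage}.

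\begin{theorem}[Savage]
The functions $\mathbf 1_{Y_\bw}$, $\bw\in P(\bd)$, form a basis of
$\T_s(\bd)$, and $\mathbf 1_{Y_\bw}$ is the only element of $\T_s(\bd)$
that equals $1$ on $A_\bw$ and vanishes outside $\overline{Z_\bw}$. For a
match $S$ with $\rho$ arcs, the $\mathbf 1_{Y_\bw}$ with $M(\hat\bw)=S$
span a submodule isomorphic to $V_{d-2\rho}$ through
$\mathbf 1_{Y_\bw}\mapsto e_{|\bw|-\rho}$. Moreover
$\T_s(\bd)\cong V_\bd$.
\end{theorem}

\begin{proof}
Let $Y'\subset\tv'$ be a non-empty level set, with values $(\bn,j)$, and
put $\rho=d-|\bn|$. The map $(\bD,W,t)\mapsto(\bD,\ker t,t)$ makes $Y'$ a
Grassmann bundle over the open subset $\rank t=\rho$ of $Z'_\bn$. So $Y'$
is irreducible, and by \eqref{eq:dim}
\[
\dim Y'-\dim Fl'=\rho(d-\rho)+(j-\rho)(d-\rho-j)=j(d-j).
\]
Being locally closed, $Y'$ is therefore open and dense in some component
$\overline{Z'_\bw}$. Being $GL(D)$-stable, it contains $p_\bw$, and it
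contains no other $p_\bu$. Thus the $Y_\bw$ are the distinct level sets
and $A_\bw\subset Y_\bw\subset\overline{Z_\bw}$. Evaluation at the
$p_\bu$ now proves the first sentence.

The $Y_\bw$ with $M(\hat\bw)=S$ are the level sets with values
$(\bn^S,j)$, $\rho\le j\le d-\rho$. In each fiber that they meet, they
cut out the Grassmannians of the $(d-2\rho)$-dimensional space $H$. The
count in Proposition~\ref{prop:module}, applied to the one-step flag
$0\subset H$, gives the second sentence. Finally, $\mathbf 1_{Y_\bw}$ and
$e_\bw$ have the same weight, so the semisimple modules $\T_s(\bd)$ and
$V_\bd$ have the same character and are isomorphic.
\end{proof}

\end{document}
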